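\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\calO}{\mathcal{O}}

\title{The Competitive Ratio of the $k$-Mobile Server Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $k$-Mobile Server Problem, $k$ servers of bounded speed answer a sequence of requests.
They pay the distance from each request to the nearest server, plus $D$ times the distance they travel.
The online servers may be $1+\delta$ times as fast as the offline servers, and the requests may be $c$ times as fast.
The best known upper bounds on the competitive ratio are of order at least $k^2c/\delta^4$, and the best known lower bound is $\Omega(k+c)$.

We show that the randomized competitive ratio is $\Theta(kc/\delta^2)$ for all $k\geq2$, $c\geq3$, $\delta\in(0,1]$ and $D\geq1$.
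A deterministic algorithm attains this ratio whenever $D=\calO(c/\delta)$, in particular in the unweighted problem.
The lower bound holds in Euclidean space, where the problem was posed.
The upper bound holds in every geodesic metric space, including all normed spaces and networks.
Its main ingredient is a density property of a work function algorithm, which pays for the time that servers spend in transit.
\end{abstract}

\section{Introduction}

A service that runs close to its users has to follow them when they move.
Relocating a server takes time, and requests keep arriving while the server is on its way.
The classical online models, Page Migration and the $k$-Server Problem, charge for a relocation but let it happen instantly.

Feldkord and Meyer auf der Heide~\cite{FM} introduced the Mobile Server Problem to account for this time.
It is Page Migration in Euclidean space with a limit on the distance traveled per step.
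They analyzed a single server and asked whether limited movement can also be handled in the $k$-Server Problem.

With several servers, an algorithm must both choose which server to send and bridge the time until it arrives.
Starting a move of length $p$ too late can cost about $p^2$, since $p$ requests are answered from a distance of about $p$.
The guarantee of a $k$-Server algorithm covers only the length $p$.
In this paper we show how to pay for the quadratic costs with a ratio that is still linear in $k$, and we prove that the resulting bound is optimal in all parameters.

\subsection{Related Work}

Page Migration goes back to Black and Sleator~\cite{BS}, and the $k$-Server Problem to Manasse, McGeoch and Sleator~\cite{MMS}.
Koutsoupias and Papadimitriou~\cite{KP} proved that the Work Function Algorithm is $(2k-1)$-competitive.
Recent preprints give the optimal ratios $k$ for deterministic algorithms~\cite{CKZ} and $\calO(\log^2k)$ for randomized ones~\cite{OAI}.
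Bartal, Charikar and Indyk~\cite{BCI} reduced Page Migration with $k$ copies to the $k$-Server Problem; see~\cite{CHM} for recent reductions of a related kind.
The time-optimal $k$-Server Problem~\cite{FKSW} charges for the duration of parallel moves, but there the next request waits until the servers have arrived.

For one mobile server, Feldkord and Meyer auf der Heide~\cite{FM} showed that the competitive ratio is unbounded unless the online server is faster than the offline one.
With $1+\delta$ times the speed, they obtained the ratio $\calO(1/\delta^{3/2})$.

The work closest to ours is by Feldkord, Knollmann, Malatyali and Meyer auf der Heide~\cite{FKMM}, who defined the $k$-Mobile Server Problem.
They showed that for $k\geq2$ one also needs \emph{locality of requests}: the distance between consecutive requests is at most $c$ times the offline speed.
For $c\geq1+\delta$ they proved the lower bounds $\Omega(k+c)$ for deterministic and $\Omega(c)$ for randomized algorithms.
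Their upper bound in Euclidean space is
\[
\calO\big(k^2c/\delta^4+\rho\, k^2c/\delta^3\big),
\]
where $\rho$ is the ratio of a $k$-Page Migration algorithm used as a black box.
This gives them deterministic ratios of $\calO(k^3c/\delta^4)$ for $D=1$ and $\calO(k^4c/\delta^4)$ in general.

We use several ideas from these works.
Following a simulated $k$-Server algorithm, while one slightly slower server heads for the request, is the approach of~\cite{FKMM}.
The algorithm we simulate is a generalized work function algorithm~\cite{Burley,Sitters}.
Our potential modifies the minimizers of~\cite{KP} and evaluates them at the offline servers, as in Koutsoupias' analysis of weak adversaries~\cite{Kou}.
Removing the weight $D$ by random sampling follows Westbrook~\cite{Westbrook} and~\cite{BCI}.

\subsection{Our Contribution}

We determine the randomized competitive ratio of the $k$-Mobile Server Problem up to an absolute constant.
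For all $k\geq2$, $c\geq3$, $\delta\in(0,1]$ and $D\geq1$ it is
\[
\Theta\left(\frac{kc}{\delta^2}\right).
\]

In Section~\ref{sec:lower} we prove the lower bounds $\Omega(kc/\delta)$ on the line and $\Omega(kc/\delta^2)$ in Euclidean space of sufficiently large dimension.
Thus the polylogarithmic ratios of the randomized $k$-Server Problem do not survive a speed limit.
Moreover, the dependence on $\delta$ is strictly worse for two servers than for one.

In Section~\ref{sec:alg} we give a deterministic $\calO(kD/\delta+kc/\delta^2)$-competitive algorithm for every geodesic space.
Section~\ref{sec:weight} removes the term containing $D$ by randomization.
The central step is Lemma~\ref{le:density}.
Roughly, it says that whenever the requests have traveled a distance $p$, either a cost of $p^2$ can be charged to the offline solution, or the simulated algorithm has $\Omega(p/c)$ servers near the current request.
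If our own servers are far from the request in the latter case, then many of them are catching up at the same time.
Their combined progress pays for the wait.

\section{Our Model}\label{sec:model}

We use the model of~\cite{FKMM}, but allow any \emph{geodesic} metric space.
This means that any two points $x,y$ are joined by a path of length $d(x,y)$.
Examples are normed spaces and connected weighted graphs in which servers travel along the edges.
A \emph{configuration} is a multiset of $k$ points, and $d(v,X)$ is the distance from $v$ to the nearest point of a configuration $X$.

All servers start at a point $v_0$.
In step $t=1,\ldots,T$ a request $v_t$ is revealed, the servers move to a configuration $X_t$, and the request is answered at cost $d(v_t,X_t)$.
An algorithm whose servers travel a total distance $M_{Alg}$ has the costs
\[
C_{Alg}=D\cdot M_{Alg}+S_{Alg},\qquad\text{where } S_{Alg}=\sum_{t=1}^T d(v_t,X_t)\text{ and }D\geq1 .
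\]
We scale distances so that each offline server may travel a distance of $1$ per step.
Each online server may travel $1+\delta$ per step, where $\delta\in(0,1]$.
The requests satisfy $d(v_{t-1},v_t)\leq c$ for all $t\geq1$, where $c\geq1$.
In the notation of~\cite{FKMM}, $c=m_c/m_s$.

An algorithm is $\alpha$-competitive if its expected costs are at most $\alpha\cdot C_{Opt}$ plus a constant on every input.
The adversary is oblivious.
Our upper bounds need no additive constant, and all constants hidden in $\calO$ and $\Omega$ are absolute.

\section{Lower Bounds}\label{sec:lower}

Both constructions let the request run along a row of offline servers.
It can then outrun the online servers while staying close to an offline one.

\begin{theorem}\label{th:line}
Let $k\geq2$ and $c\geq3$.
Every randomized online algorithm on the line has a competitive ratio of $\Omega(kc/\delta)$.
\end{theorem}

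\begin{proof}
Choose large multiples $L_1<\cdots<L_{2k}$ of $c$ such that the intervals $[L_j/12,\,4L_j/\delta]$ are disjoint.
The input begins with $\lceil L_{2k}\rceil$ requests at $v_0=0$.
At the end of this period, one of the $2k$ intervals contains an online server with probability at most $\frac12$.
Let $L=L_j$ belong to this interval.
The request now moves right at speed $c$ until it reaches $L$.
It continues at speed $1$ for $N=\lfloor L/(8\delta)\rfloor$ steps.

During the initial period, the offline solution places its servers at $iL/(k-1)$ for $i=0,\ldots,k-1$.
It pays at most $L/k$ in each of the $L/c$ fast steps, and afterwards its last server accompanies the request.
Its costs are at most $L^2/(kc)+D(kL+N)$.

Suppose that the interval contains no online server.
A server to its left is at most at $L/12+2L/c\leq 3L/4$ when the request reaches $L$.
It gains at most $\delta N\leq L/8$ afterwards.
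A server to its right travels at most $2(L/c+N)\leq L/\delta$, so it stays beyond $3L/\delta$, while the request stays below $2L/\delta$.
Hence each of the last $N$ requests costs at least $L/8$.
The expected online costs are at least $NL/16$, and the claim follows as $L_1\to\infty$.
\end{proof}

In this construction, the adversary pays to create a large lead at once.
It is cheaper to keep the average speed of the request slightly above $1+\delta$.
Two teams of offline servers can sustain this by taking turns, provided that the path has bends which the resting team can cut.
We make the bends unpredictable, so that online servers gain from them only when they are far behind.

\begin{theorem}\label{th:euclid}
Let $k\geq2$ and $c\geq3$.
There is a dimension $n=\calO(k/\delta^5)$ such that every randomized online algorithm in $\mathbb{R}^n$ has a competitive ratio of $\Omega(kc/\delta^2)$.
\end{theorem}

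\begin{proof}
Orthogonal projection transfers Theorem~\ref{th:line} to $\mathbb{R}^n$, so we may assume $\delta\leq1/80$.
Let $h=\lfloor k/2\rfloor$ and $N=2\lceil1/\delta\rceil+2$, let $L$ be a large multiple of $2h$, and set $a=2\delta L/h$ and $\gamma=1-16\delta$.

\emph{The input.}
The first $L$ requests lie at the origin $v_0$.
We reset the clock to $0$ after them.
Then follow $N$ phases of $L$ steps, each divided into $h$ slots of equal length.
At time $t$ the request is at arc length $\sigma(t)$ on a polygonal curve starting at the origin, where $\sigma(0)=0$.
In every slot, $\sigma(t)-t$ increases by $a$ in total, as early as possible subject to an increase of at most $c-1$ per step.
This is possible since $2\delta\leq c-1$.
The request thus advances between $1$ and $c$ per step, and $\sigma(t+L)=\sigma(t)+(1+2\delta)L$.

The curve starts in a uniformly random unit direction $u_0$.
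For $j=1,\ldots,N$ it has a corner at $\sigma(t_j)$, where $t_j=(j-\frac12)L$.
There its direction changes to
\[
u_j=\gamma u_{j-1}+\sqrt{1-\gamma^2}\,\xi_j ,
\]
where $\xi_j$ is a uniformly random unit vector orthogonal to $u_{j-1}$.

\emph{The offline costs.}
Two teams of $h$ servers are on duty in alternate phases.
Server $i\in\{1,\ldots,h\}$ of the team on duty starts the phase at arc length $ia$ ahead of the request and follows the curve at speed $1$.
It answers the requests of slot $i$ at a total cost of at most
\[
\sum_{s\geq1}\max\{0,a-s(c-1)\}\leq\frac{a^2}{2(c-1)} .
\]
The arc from the end of its duty to the start of its next duty has length $(1+4\delta)L$ and contains the arc of the phase in between.
In particular, it contains a corner with straight pieces of length $L/2$ on both sides.
The chord of these two pieces has length $L\sqrt{(1+\gamma)/2}\leq(1-4\delta)L$.
So the server can make the transfer in $L$ steps.
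The first team takes its positions during the initial requests, while the second team waits at the origin.
The second team does so during phase 1, using the same shortcut.
Since $h\geq k/3$ and $c-1\geq 2c/3$, we obtain
\[
C_{Opt}\leq \frac{Nha^2}{2(c-1)}+Dk(N+1)L\leq\frac{9N\delta^2L^2}{kc}+Dk(N+1)L .
\]

\emph{The online costs.}
Fix an online server.
Let $y(t)$ be the vector from this server to the request at the end of step $t$, so that $\|y(t)\|\leq6NL$.
The vector $y(t_j)$ is determined before $\xi_j$ is drawn.
Hence $\langle y(t_j),\xi_j\rangle$ has a second moment of at most $(6NL)^2/(n-1)$, and so does $\langle y(0),u_0\rangle$.
Choose $n-1\geq2k(N+1)(24N/\delta)^2$.
By Markov's inequality and a union bound, with probability at least $\frac12$ all these inner products, for all $k$ servers, are at most $\delta L/4$ in absolute value.
Assume that this happens.

While the request moves in direction $u_j$, the value $\langle y(t),u_j\rangle$ drops by at most $\delta$ per step.
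From $t_j$ to $t_{j+1}$ it increases by at least $\delta L$ in total.
For $Z_j=\langle y(t_j),u_j\rangle$ this gives $Z_1\geq-\delta L$ and
\[
Z_{j+1}\geq\gamma(Z_j+\delta L)-\delta L/4\geq\gamma Z_j+\delta L/2 .
\]
By induction, $Z_j\geq L/32-\gamma^{j-1}(L/32+\delta L)$, which is at least $L/40$ for $j\geq N/2$.
So from time $t_{N/2}$ to time $t_N$, every online server is at distance at least $L/40-\delta L\geq L/80$ from the request.
The expected online costs are therefore at least $NL^2/320$, and the same is true for some fixed choice of the curve.
Letting $L\to\infty$ proves the theorem.
\end{proof}

\section{The Guide-and-Runner Algorithm}\label{sec:alg}

Let $\Delta(X,Y)$ be the cost of a minimum matching between two configurations.
The \emph{work function} $w_t(Y)$ is the least total distance that $k$ servers without a speed limit must travel in order to start in $X_0$, visit $v_1,\ldots,v_t$ in this order, and end in $Y$.
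We simulate a \emph{guide} without a speed limit.
It starts in $G_0=X_0$ and moves in every step $t$, along a minimum matching, to a configuration
\[
G_t\in\arg\min_Y\Big\{w_t(Y)+\tfrac14\Delta(G_{t-1},Y)\Big\}.
\]
We will see below that $G_t$ exists and contains $v_t$.
Each of our servers is permanently paired with one server of the guide, its \emph{partner}.

\smallskip
The algorithm \emph{Guide-and-Runner (GaR)} divides time into consecutive rounds.
Suppose a round starts with step $t$, and let $p=d(v_t,X_{t-1})$.
\begin{itemize}
\item The round is planned to last $\tau=\max\{1,\lceil p/(1+\delta/2)\rceil\}$ steps.
For the whole round, the \emph{target} of each server is the position of its partner in $G_t$.
\item Fix a server whose target is $v_t$.
If its distance to $v_t$ exceeds $(1+\delta)\tau$, then a server nearest to $v_t$ becomes the \emph{runner}.
The runner travels to $v_t$ at speed $1+\delta/2$.
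\item All other servers travel to their targets at speed $1+\delta$.
\end{itemize}
Servers use shortest paths and stop when they arrive.

\begin{theorem}\label{th:main}
In every geodesic space, and for every feasible offline solution with movement $M_{Opt}$ and service costs $S_{Opt}$, algorithm GaR satisfies
\[
M_{Alg}=\calO(k/\delta)\cdot U\quad\text{and}\quad S_{Alg}=\calO(kc/\delta^2)\cdot U,\qquad\text{where }U=M_{Opt}+S_{Opt}.
\]
In particular, GaR is $\calO(kD/\delta+kc/\delta^2)$-competitive.
\end{theorem}

For the analysis we fix the offline solution.
Let $O_t$ be its configuration after step $t$, let $\mu_t$ be its movement in this step, and let $e_t=d(v_t,O_t)$.
We write $U(s,t)=\sum_{u=s+1}^t(\mu_u+e_u)$.

\subsection{Analysis of the Guide}

We need three facts about work functions.
\begin{enumerate}
\item[(W1)] We have $w_t(Y)\geq w_{t-1}(Y)$, with equality if $v_t\in Y$.
\item[(W2)] If $f$ is $\frac12$-Lipschitz with respect to $\Delta$, then $w_t+f$ attains its minimum, and every minimizer contains $v_t$.
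\item[(W3)] For any configurations $A,B$ there is a bijection $\pi\colon A\to B$ such that for all $a\in A$,
\[
w_t(A)+w_t(B)\geq w_t(A-a+\pi(a))+w_t(B-\pi(a)+a).
\]
\end{enumerate}
Fact (W1) follows from the definition.
For (W2), take an optimal schedule for $w_t(Y)$ and omit the moves that each server makes after its last request, or all its moves if it visits none.
This saves their length in $w_t$ and adds at most half as much to $f$.
The result is one of the finitely many configurations on $\{v_0,\ldots,v_t\}$ that contain $v_t$.
Fact (W3) is the single-exchange case of the Quasiconvexity Lemma of Koutsoupias and Papadimitriou~\cite{KP}.
It is the only external result that we use.

For a point $z$ we define
\[
\phi_t(z)=\min_Y\Big\{w_t(Y)-\frac12\sum_{y\in Y}d(y,z)\Big\},
\]
and we use the potential
\[
\Phi_t=\sum_{z\in O_t}\phi_t(z)+\frac k2\sum_{u=1}^t\mu_u .
\]
The function $\phi_t(z)$ is nondecreasing in $t$ and $\frac k2$-Lipschitz in $z$.
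Therefore, for $s\leq t$,
\begin{equation}\label{eq:pot}
\Phi_t-\Phi_s\geq\sum_{z\in O_t}\big(\phi_t(z)-\phi_s(z)\big),
\end{equation}
and every summand is nonnegative.
Adding a round trip from the nearest server to each request turns the offline solution into a schedule that visits all requests.
Hence $\phi_T(z)\leq\min_Y w_T(Y)\leq2U$, and we get
\begin{equation}\label{eq:total}
\Phi_0=0,\qquad\Phi_T\leq3kU .
\end{equation}

We first bound the total movement $M_G$ of the guide by a variant of the duality argument of~\cite{KP,Kou}.

\begin{lemma}\label{le:guide}
$M_G\leq16kU$.
\end{lemma}

\begin{proof}
Fix a step $t$, a point $z\in O_t$ with $d(z,v_t)=e_t$, and a configuration $Y$ attaining $\phi_t(z)$.
By (W2) and (W1), $v_t\in Y$ and $w_t(Y)=w_{t-1}(Y)$.
By (W3) for $w_{t-1}$ and by (W1), there is a point $b\in G_{t-1}$ with
\[
w_t(Y)+w_{t-1}(G_{t-1})\geq w_{t-1}(Y-v_t+b)+w_t(G_{t-1}-b+v_t).
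\]
The definitions of $\phi_{t-1}(z)$ and $G_t$ give
\begin{align*}
w_{t-1}(Y-v_t+b)&\geq\phi_{t-1}(z)+\tfrac12\textstyle\sum_{y\in Y}d(y,z)+\tfrac12\big(d(b,z)-e_t\big),\\
w_t(G_{t-1}-b+v_t)&\geq w_t(G_t)+\tfrac14\Delta(G_{t-1},G_t)-\tfrac14d(b,v_t).
\end{align*}
Together with $d(b,z)\geq d(b,v_t)-e_t$, these inequalities yield
\[
\phi_t(z)-\phi_{t-1}(z)\geq\tfrac14\Delta(G_{t-1},G_t)+w_t(G_t)-w_{t-1}(G_{t-1})-e_t .
\]
The left side is at most $\Phi_t-\Phi_{t-1}$ by~\eqref{eq:pot}.
We sum over $t$ and use $w_0(G_0)=0$ to get $M_G/4\leq\Phi_T+S_{Opt}\leq4kU$.
\end{proof}

This proof uses only one summand of~\eqref{eq:pot} per step.
The other summands will pay for waiting.
To use them, we compare the guide with the minimizers in the definition of $\phi_t$.
Here it matters that the coefficient $\frac14$ of the guide is smaller than the coefficient $\frac12$ in $\phi_t$.

\begin{lemma}\label{le:compare}
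If $Y$ attains $\phi_t(z)$, there is a bijection $\pi\colon Y\to G_t$ with $d(\pi(y),z)\leq3d(y,z)$ for all $y\in Y$.
\end{lemma}

\begin{proof}
Take $\pi$ from (W3), and let $b=\pi(y)$.
The minimality of $Y$ gives
\[
w_t(Y-y+b)\geq w_t(Y)+\tfrac12\big(d(b,z)-d(y,z)\big).
\]
The minimality of $G_t$ and the triangle inequality give $w_t(G_t-b+y)\geq w_t(G_t)-\frac14d(b,y)$.
Thus (W3) implies
\[
\tfrac12\big(d(b,z)-d(y,z)\big)\leq\tfrac14d(b,y)\leq\tfrac14\big(d(b,z)+d(y,z)\big),
\]
which is the claim.
\end{proof}

\begin{lemma}[Density]\label{le:density}
Let $s<t$, and let $n\geq1$ be an integer with $d(v_s,v_t)\geq4nc$.
Then at least one of the following holds:
\begin{enumerate}
\item[(a)] $U(s,t)\geq nc/2$;
\item[(b)] $\Phi_t-\Phi_s\geq n^2c/2$;
\item[(c)] $G_t$ has at least $n$ servers within distance $35nc$ of $v_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j=0,\ldots,2n-1$, consider the last of the requests $v_s,\ldots,v_t$ whose distance to $v_t$ is at least $2jc$.
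By locality this distance is less than $(2j+1)c$, so the request is not $v_s$.
We obtain $2n$ requests among $v_{s+1},\ldots,v_t$ that lie within distance $4nc$ of $v_t$ and are pairwise more than $c$ apart.
Visiting them with at most $n$ different servers requires a movement of at least $nc$.
This shows:
\begin{enumerate}
\item[($*$)] Every schedule that visits $v_{s+1},\ldots,v_t$ with total movement less than $nc$ ends with at least $n$ servers within distance $5nc$ of $v_t$.
\end{enumerate}

Assume that (a) and (b) fail.
With round trips added, the offline solution visits these requests with movement at most $2U(s,t)<nc$ and ends in $O_t$.
By ($*$), at least $n$ servers of $O_t$ are within distance $5nc$ of $v_t$.
Since (b) fails, \eqref{eq:pot} shows that one of them, say $z$, satisfies
\[
\phi_t(z)-\phi_s(z)<nc/2 .
\]

Let $Y$ attain $\phi_t(z)$, and take an optimal schedule for $w_t(Y)$.
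Let $Y'$ be its configuration when it visits $v_s$ (with $Y'=X_0$ if $s=0$), and let $\ell$ be its movement afterwards.
Then
\[
\phi_t(z)\geq w_s(Y')+\ell-\frac12\Big(\sum_{y\in Y'}d(y,z)+\ell\Big)\geq\phi_s(z)+\frac\ell2 ,
\]
so $\ell<nc$.
By ($*$) again, $Y$ has at least $n$ servers within distance $5nc$ of $v_t$, and hence within distance $10nc$ of $z$.
By Lemma~\ref{le:compare}, $G_t$ has at least $n$ servers within distance $30nc$ of $z$.
This implies (c).
\end{proof}

\subsection{Analysis of the Movement Costs}

\begin{lemma}\label{le:move}
$M_{Alg}\leq8M_G/\delta\leq128kU/\delta$.
\end{lemma}

\begin{proof}
Write $M_{Alg}=R+F$, where $R$ is the movement of the runners.
Consider the sum of the distances from the servers to their targets, which is $0$ before the first round.
Changes of the targets increase it by at most $M_G$ in total, and the runners increase it by at most $R$.
The other moves decrease it by $F$.
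Hence $F\leq M_G+R$.

Consider a round with a runner.
The server with target $v_t$ that the algorithm has fixed is not the runner, because $p\leq(1+\delta/2)\tau$.
It does not arrive during the round, so it travels $1+\delta$ in every step.
Therefore $R\leq\frac{1+\delta/2}{1+\delta}F$.
Combining the two inequalities gives $R\leq F\leq2(1+\delta)M_G/\delta$.
\end{proof}

\subsection{Analysis of the Service Costs}

Let round $i$ start with step $t_i$, let $p_i$ be its value of $p$, and set $t_0=0$.
Let $\tau_i$ be its number of steps, which is the planned number unless the input ends early.
When round $i$ begins, one of our servers is located at $v_{t_{i-1}}$.
Using $1/(1+\delta/2)\leq1-\delta/3$, we get
\begin{equation}\label{eq:round}
p_i\leq d(v_{t_{i-1}},v_{t_i}),\qquad\tau_i\leq(1-\delta/3)\,p_i+1 .
\end{equation}

A round planned for one step has no service costs.
We call the other rounds \emph{long}.
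In a long round $p_i>1$, so the planned length is at most $2p_i$.
The server that is due to reach $v_{t_i}$ therefore stays within distance $4p_i$ of this point.
It travels at least $\min\{p_i,\tau_i\}\geq\tau_i/2$ during the round.

For a long round $i$, let $S_i$ be its service costs and $q_i$ the largest service cost of one of its steps.
We define its \emph{gap} $g_i$, two steps $s_i<t_i^*$, and a configuration $X_i^*$ as follows.
\begin{itemize}
\item If $q_i\leq8p_i$, let $g_i=p_i$, $s_i=t_{i-1}$, $t_i^*=t_i$ and $X_i^*=X_{t_i-1}$.
\item Otherwise, let $g_i=q_i$ and $s_i=t_i$.
Let $t_i^*$ be a step of the round with service cost $q_i$, and let $X_i^*=X_{t_i^*}$.
\end{itemize}
In the second case $d(v_{s_i},v_{t_i^*})\geq q_i-4p_i>g_i/2$.
So in both cases we have
\begin{equation}\label{eq:gap}
d(v_{t_i^*},X_i^*)=g_i,\qquad d(v_{s_i},v_{t_i^*})\geq g_i/2,\qquad\tau_i\leq2g_i,\qquad S_i\leq8g_i\tau_i\leq16g_i^2 .
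\end{equation}

We treat very large gaps first.
The next lemma bounds how far the request can run ahead of speed $1$.
It is the only place where we use the offline speed limit.

\begin{lemma}\label{le:speed}
For $1\leq s\leq t$ and $E=\sum_{u=s}^te_u$, we have $d(v_s,v_t)\leq(t-s)+kc+\sqrt{8kcE}$.
\end{lemma}

\begin{proof}
Fix $\theta>0$.
We pass from step $s$ to step $t$ as follows.
Suppose we are at step $u<t$.
If $e_u>\theta$, we advance to $u+1$.
This happens at most $E/\theta$ times, and each time the request moves by at most $c$.

Otherwise some offline server is within distance $\theta$ of the request.
We jump to the last step $u'\leq t$ in which this same server is within distance $\theta$ of the current request, and then advance to $u'+1$ if $u'<t$.
The request is displaced by at most $(u'-u)+2\theta+c$.
No offline server is used twice in this way.
Altogether,
\[
d(v_s,v_t)\leq(t-s)+k(2\theta+c)+cE/\theta .
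\]
Taking the infimum over $\theta$ proves the lemma.
\end{proof}

\begin{lemma}\label{le:large}
Let $P=6kc/\delta$.
The long rounds with $g_i>14P$ have total service costs $\calO(kc/\delta^2)\cdot U$.
\end{lemma}

\begin{proof}
For every round $i$, let $E_i$ be the sum of $e_t$ over its steps and over the first step of the next round, if there is one.
Set $a_i=\sqrt{8kcE_i}$ and $y_i=\max\{0,p_i-P\}$.
Then $\|a\|_2^2\leq16kcU$, and $y_1=0$ because $p_1\leq c$.
By~\eqref{eq:round} and Lemma~\ref{le:speed},
\[
p_{i+1}\leq\tau_i+kc+a_i\leq(1-\delta/3)\,p_i+2kc+a_i .
\]
Since $2kc=\delta P/3$, this implies $y_{i+1}\leq(1-\delta/3)y_i+a_i$.
The triangle inequality gives $\|y\|_2\leq(1-\delta/3)\|y\|_2+\|a\|_2$, and thus $\|y\|_2\leq3\|a\|_2/\delta$.

In a long round, Lemma~\ref{le:speed} also gives $q_i\leq4p_i+\tau_i+kc+a_i$.
Hence
\[
g_i\leq6p_i+kc+a_i\leq7P+6y_i+a_i .
\]
If $g_i>14P$, it follows that $g_i\leq12y_i+2a_i$.
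By~\eqref{eq:gap}, these rounds cost $\calO(\|y\|_2^2+\|a\|_2^2)=\calO(kc/\delta^2)\cdot U$ in total.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemmas~\ref{le:move} and~\ref{le:large}, it remains to bound $S_i$ for the long rounds with $g_i\leq14P$.
Let $W_i$ be the total distance that our servers and those of the guide travel during round $i$.

If $g_i<140c$, then $S_i=\calO(c\tau_i)=\calO(c)\cdot W_i$, since $W_i\geq\tau_i/2$.
Otherwise let $n=\lfloor g_i/(70c)\rfloor\geq2$, so that
\[
70nc\leq g_i\leq105nc .
\]
By~\eqref{eq:gap}, Lemma~\ref{le:density} applies to $s_i$, $t_i^*$ and $n$.
We go through its three cases.

\smallskip
\textbf{(a)} We have $g_i\leq210\,U(s_i,t_i^*)$ and $g_i\leq14P$.
Hence $S_i\leq16g_i^2=\calO(P)\cdot U(s_i,t_i^*)$.

\smallskip
\textbf{(b)} We have $S_i\leq16g_i^2=\calO(n^2c^2)=\calO(c)\cdot(\Phi_{t_i^*}-\Phi_{s_i})$.

\smallskip
\textbf{(c)} At least $n$ servers of $G_{t_i^*}$ are within distance $g_i/2$ of $v_{t_i^*}$.
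At least $n-1\geq n/2$ of them are partners of servers other than the runner.
Consider such a server $x$ of ours.
By~\eqref{eq:gap}, its position in $X_i^*$ is at distance at least $g_i/2$ from the position of its partner in $G_{t_i^*}$.

If $x$ does not reach its target during the round, it travels at least $\tau_i$.
If it does, then these two positions are connected through the target by moves that $x$ and its partner make during the round.
The two then travel at least $g_i/2\geq\tau_i/4$ together.
Summing over the pairs gives $W_i\geq n\tau_i/8$.
Hence $S_i\leq8g_i\tau_i=\calO(c)\cdot W_i$.

\smallskip
The steps $s_i+1,\ldots,t_i^*$ belong to rounds $i-1$ and $i$, so every step lies in at most two of these ranges.
Recall also that $\Phi_t$ is nondecreasing.
The remaining rounds therefore cost at most
\[
\calO(c)\cdot(M_{Alg}+M_G)+\calO(P)\cdot U+\calO(c)\cdot\Phi_T .
\]
This is $\calO(kc/\delta)\cdot U$ by Lemmas~\ref{le:guide} and~\ref{le:move} and by~\eqref{eq:total}.
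The competitive ratio follows from $U\leq C_{Opt}$.
\end{proof}

\section{The Case of Large Weights}\label{sec:weight}

For $k\geq2$ and $c\geq3$, Theorems~\ref{th:euclid} and~\ref{th:main} show that GaR is asymptotically optimal when $D=\calO(c/\delta)$.
For larger $D$ we run it on a sample of the requests.
We take one request from each block of about $D$ steps, which preserves locality up to a factor of $2$.

\begin{theorem}\label{th:random}
In every geodesic space and for every $D\geq1$, there is a randomized $\calO(kc/\delta^2)$-competitive algorithm.
\end{theorem}

\begin{proof}
Let $B=\lceil D\rceil$, and let block $j$ consist of the steps $(j-1)B+1,\ldots,jB$.
Choose a step $u_j$ from each block uniformly and independently.
If $u_j\leq T$, let $r_j=v_{u_j}$.
With $r_0=v_0$ we have $d(r_{j-1},r_j)\leq2Bc$.
Measured in units of $B$, the sequence $r_1,r_2,\ldots$ is thus an input with locality parameter $2c$.
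We simulate GaR on this input.
Let $Z_j$ be its configuration after $r_j$, and let $\ell_j$ be its movement from $Z_{j-1}$ to $Z_j$, where $\ell_0=0$.
Let $M'$ and $S'$ be its total movement and service costs.
We measure all of these in the original unit.

Our servers rest during block 1 and travel from $Z_{j-1}$ to $Z_j$ during block $j+1$.
This is feasible because each of them has to cover a distance of at most $(1+\delta)B$.
A request $v_t$ in block $j$ then costs at most $d(v_t,Z_{j-1})+\ell_{j-1}$.
Since $u_j$ is independent of $Z_{j-1}$,
\[
\mathbb{E}\Big[\sum_{t\leq T\text{ in block }j}d(v_t,Z_{j-1})\Big]=B\cdot\mathbb{E}\big[d(r_j,Z_{j-1})\big]\leq B\cdot\mathbb{E}\big[d(r_j,Z_j)+\ell_j\big],
\]
where the terms in the last two expectations are read as $0$ if $u_j>T$.
Therefore
\[
\mathbb{E}[C_{Alg}]\leq\mathbb{E}\big[(D+2B)M'+BS'\big]\leq5D\cdot\mathbb{E}[M'+S'] .
\]

Now take an optimal solution for the original input.
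The configurations $O_{\min\{jB,T\}}$ form a feasible solution for the sample.
It answers $r_j$ at a cost of at most $e_{u_j}$ plus the offline movement in block $j$.
The sum $U'$ of its movement and service costs thus satisfies
\[
\mathbb{E}[U']\leq2M_{Opt}+S_{Opt}/B\leq2C_{Opt}/D .
\]
By Theorem~\ref{th:main}, $M'+S'=\calO(kc/\delta^2)\cdot U'$ for every sample.
This completes the proof.
\end{proof}

\section{Conclusion}

For $k\geq2$ and $c\geq3$, the randomized competitive ratio of the $k$-Mobile Server Problem is $\Theta(kc/\delta^2)$.
Up to a constant factor, no geodesic space is harder than Euclidean space of large dimension, and randomization does not improve the worst-case ratio as long as $D=\calO(c/\delta)$.

We have not determined the deterministic ratio for larger $D$.
Our deterministic bound grows with $D$, and it improves on that of~\cite{FKMM} only for $D$ up to the order of $k^3c/\delta^3$.
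The dependence on $\delta$ in a fixed dimension also remains open.
On the line and in the plane, our results fix the dependence on $k$ and $c$ and place the ratio between $\Omega(kc/\delta)$ and $\calO(kc/\delta^2)$.

Lemma~\ref{le:density} does not involve a speed limit and holds for every sequence of requests that moves in small steps.
It may therefore be useful for other problems in which a distant server costs more than its distance, such as server problems with waiting costs.

\begin{thebibliography}{99}

\bibitem{BCI} Y.~Bartal, M.~Charikar, and P.~Indyk.
On page migration and other relaxed task systems.
\emph{Theoretical Computer Science}, 268(1):43--66, 2001.

\bibitem{BS} D.~L. Black and D.~D. Sleator.
Competitive algorithms for replication and migration problems.
Technical Report CMU-CS-89-201, Carnegie Mellon University, 1989.

\bibitem{Burley} W.~R. Burley.
Traversing layered graphs using the work function algorithm.
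\emph{Journal of Algorithms}, 20(3):479--511, 1996.

\bibitem{CHM} C.~Coester, Y.~Huang, and M.~Mitzenmacher.
Competitive online clustering with movement cost.
arXiv:2610.22824, 2026.

\bibitem{CKZ} C.~Coester, E.~Koutsoupias, and M.~Zbysi\'nski.
The $k$-server conjecture is true.
arXiv:2609.15979, 2026.

\bibitem{FKMM} B.~Feldkord, T.~Knollmann, M.~Malatyali, and F.~Meyer auf der Heide.
Managing multiple mobile resources (full version).
arXiv:1907.09834, 2019.

\bibitem{FM} B.~Feldkord and F.~Meyer auf der Heide.
The mobile server problem.
arXiv:1904.05220, 2019. Preliminary version in SPAA 2017.

\bibitem{FKSW} F.~Frei, D.~Komm, M.~Stocker, and P.~Whittington.
Time-optimal $k$-server.
arXiv:2503.05589, 2025.

\bibitem{Kou} E.~Koutsoupias.
Weak adversaries for the $k$-server problem.
In \emph{Proc.\ 40th FOCS}, pages 444--449, 1999.

\bibitem{KP} E.~Koutsoupias and C.~H. Papadimitriou.
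On the $k$-server conjecture.
\emph{Journal of the ACM}, 42(5):971--983, 1995.

\bibitem{MMS} M.~S. Manasse, L.~A. McGeoch, and D.~D. Sleator.
Competitive algorithms for server problems.
\emph{Journal of Algorithms}, 11(2):208--230, 1990.

\bibitem{OAI} OpenAI.
Squared-logarithmic randomized $k$-server on arbitrary metrics.
Preprint, \url{github.com/openai/math}, 2026.

\bibitem{Sitters} R.~Sitters.
The generalized work function algorithm is competitive for the generalized 2-server problem.
\emph{SIAM Journal on Computing}, 43(1):96--125, 2014.

\bibitem{Westbrook} J.~Westbrook.
Randomized algorithms for multiprocessor page migration.
\emph{SIAM Journal on Computing}, 23(5):951--965, 1994.

\end{thebibliography}

\end{document}
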